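# The Haar state of $U_q(3)$ from the $q$-multinomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu (2025) evaluated the Haar state on the ordered monomials of $\mathcal O(U_q(3))$ as a single finite sum. We give a short direct proof. Invariance, applied to one diagonal monomial, expresses all the Haar values through the coefficients of a power of the quantum determinant. The $q$-multinomial theorem then expands that power. Lu's sum turns out to run over the ways of writing the exponent matrix as a sum of permutation matrices.

## 1. The theorem

Let $q\neq0$ be real, or complex and not a root of unity. The Hopf algebra $\mathcal O(GL_q(N))$ is generated by elements $x_{ij}$ $(1\le i,j\le N)$ and the inverse of the quantum determinant
$$D=\sum_{\sigma\in S_N}(-q)^{\ell(\sigma)}x_{1\sigma(1)}\cdots x_{N\sigma(N)}.$$
The coproduct is $\Delta x_{ij}=\sum_\nu x_{i\nu}\otimes x_{\nu j}$. The relations, for $i<i'$ and $j<j'$, are
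$$x_{ij}x_{ij'}=q\,x_{ij'}x_{ij},\qquad x_{ij}x_{i'j}=q\,x_{i'j}x_{ij},\qquad x_{ij'}x_{i'j}=x_{i'j}x_{ij'},$$
$$x_{ij}x_{i'j'}-x_{i'j'}x_{ij}=(q-q^{-1})\,x_{ij'}x_{i'j}.$$
For real $q$ this is the Hopf algebra underlying $\mathcal O(U_q(N))$. We write $\int$ for the Haar state. We use only that it is linear and satisfies
$$\textstyle\int 1=1,\qquad (\int\otimes\,\mathrm{id})\,\Delta y=(\int y)\,1. \tag{1}$$

For a matrix $M$ of nonnegative integers, the *ordered monomial* $x^M$ is the product of the $x_{ij}^{M_{ij}}$ read row by row. Put $[j]_z=1+z+\dots+z^{j-1}$ and $[j]_z!=[1]_z\cdots[j]_z$. For a tuple $\gamma$ of nonnegative integers with sum $|\gamma|=m$, put
$$\binom m\gamma_z=\frac{[m]_z!}{\prod_i[\gamma_i]_z!}.$$
As usual, $\binom mj_z$ means $\binom m{j,\,m-j}_z$, and it is zero unless $0\le j\le m$. For $N=3$ we write
$$(x_{ij})=\begin{pmatrix}a&b&c\\ d&e&f\\ g&h&k\end{pmatrix}.$$
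A $3\times3$ matrix of nonnegative integers with all row and column sums equal to $m$ has the form
$$M=\begin{pmatrix}s&m-s-r&r\\ m-s-l&n&m-r-t\\ l&m-l-t&t\end{pmatrix},\qquad n=s+r+l+t-m. \tag{2}$$

**Theorem** (Lu [1, Theorem 4.1]). *For every $m\ge0$ and every such $M$,*
$$\int c^me^mg^mD^{-m}=\frac{(-q)^{3m}\,[2]_{q^2}}{[m+1]_{q^2}^2\,[m+2]_{q^2}}, \tag{3}$$
$$\int x^MD^{-m}=(-1)^{r+l+n}q^{A}\Big(\sum_{j=0}^n(-1)^jq^{B_j}F_j\Big)\int c^me^mg^mD^{-m}, \tag{4}$$
*where*
$$A=(2m+1)(l+r)+(n-2)m-2l^2-2r^2-rl+4st-3n(s+t),$$
$$B_j=(n-j)(n-3j-1)+2j(s+t),$$
$$F_j=\frac{\binom rj_{q^2}\binom lj_{q^2}\binom s{n-j}_{q^2}\binom t{n-j}_{q^2}}{\binom nj_{q^2}\binom m{n,\,m-l-s,\,m-r-t}_{q^2}\binom m{n,\,m-r-s,\,m-l-t}_{q^2}}.$$

## 2. Previous work, and what is new

The case $N=2$ is due to Woronowicz [4] and to Masuda et al. [5]. General expressions for the Haar state were given by Phung Ho Hai [6], using Hecke algebras, and by Reshetikhin and Yakimov [7], using traces in infinite-dimensional representations. For $N=3$, Lu first gave recursive algorithms [2, 3] and then the theorem above.

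The proof in [1] is the only one I know of. It uses the modular automorphism, a flip anti-automorphism, and ten separate computations with the action of $\mathcal U_q(\mathfrak{gl}_3)$. It solves a linear system in six unknowns to get (3). It then evaluates five boundary families of monomials by separate recursions. Finally it verifies (4) by induction against a three-term recursion.

**What is new is the proof.** It uses neither $\mathcal U_q(\mathfrak{gl}_3)$ nor the modular automorphism, and it has no boundary cases. Formula (4) is derived, so it need not be known in advance. There are two main points.

1. For $y=x_{11}^m\cdots x_{NN}^mD^{-m}$, the linear system given by (1) is already diagonal (Step 1).
2. For $N=3$, the power $D^m$ has a closed multinomial expansion in ordered monomials (Step 2).

Step 3 fixes one constant, and Step 4 converts the answer to Lu's notation. The resulting formula (8) gives a combinatorial meaning to the sum in (4), a question raised in [1, §1]. Section 5, which the theorem does not need, extends (3) to every $N$.

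**Ideas taken from elsewhere.** For $q=1$, the link between integrals over $SU(N)$ and powers of the determinant goes back at least to Creutz [8]; see also Kumar and Landsberg [9]. The power of the commutative $3\times3$ determinant is Regge's generating function for the $3j$-symbols [10, 11]. Comparing coefficients in (1), and normalising by inserting a factor $D$, are both used in [1, §§3.2, 4.1]. The expansion of a power of a $2\times2$ quantum minor is also known [1, Lemma 5.1], and is reproved below. No result of [1–3] is assumed.

## 3. Tools

We use three textbook facts ([12, §1], [13, Ch. 9]). Let $\xi_j$ be the quantum minor obtained by deleting row $1$ and column $j$.

* **(F1)** The ordered monomials $x^M$ form a basis of the subalgebra generated by the $x_{ij}$.
* **(F2)** $D$ is central and $\Delta D=D\otimes D$. In particular, by the case $N=2$, a $2\times2$ quantum minor commutes with its own four entries.
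* **(F3)** $\xi_j\xi_i=q\,\xi_i\xi_j$ for $i<j$. This is the image of $x_{i1}x_{j1}=q\,x_{j1}x_{i1}$ under the antipode, which reverses products and sends $x_{j1}$ to $(-q)^{j-1}\xi_jD^{-1}$.

We also use the following observation.

* **(R)** Reading a rectangular block of powers $x_{ij}^{M_{ij}}$ column by column gives the same product as reading it row by row.

Indeed, the two orders disagree only on pairs $x_{ij'},x_{i'j}$ with $i<i'$ and $j<j'$, and such pairs commute.

From now on $p=q^{-2}$, and **brackets and multinomials without a subscript have base $p$**.

**Lemma** ($q$-multinomial theorem). *Let $u_1,\dots,u_N,v_1,\dots,v_N$ be elements of an algebra, with $u_iu_j=q\,u_ju_i$ for $i<j$.*

*(a) If $v_iv_j=q\,v_jv_i$ for $i<j$, then*
$$\Big(\sum_iu_i\otimes v_i\Big)^m=\sum_{|\gamma|=m}\binom m\gamma\,u_1^{\gamma_1}\cdots u_N^{\gamma_N}\otimes v_1^{\gamma_1}\cdots v_N^{\gamma_N}.$$

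*(b) If $v_jv_i=q\,v_iv_j$ for $i<j$, and $z=\sum_iu_iv_i$ commutes with every $u_i$, then*
$$z^m=\sum_{|\gamma|=m}\binom m\gamma\,u_1^{\gamma_1}\cdots u_N^{\gamma_N}\,v_N^{\gamma_N}\cdots v_1^{\gamma_1}.$$

*Proof.* In (a), the left side is the sum of $u_{i_1}\cdots u_{i_m}\otimes v_{i_1}\cdots v_{i_m}$ over all words $i_1\dots i_m$. In (b), iterating $z^m=\sum_iu_iz^{m-1}v_i$ shows that it is the sum of $u_{i_1}\cdots u_{i_m}v_{i_m}\cdots v_{i_1}$. In both cases, sorting the word costs $q^{-1}\cdot q^{-1}=p$ per inversion. By MacMahon's formula [14, §3.4], the sum of $p^{\#\text{inversions}}$ over the words with $\gamma_i$ letters $i$ is $\binom m\gamma$. ∎

## 4. Proof of the theorem

### Step 1. Haar values are coefficients of $D^m$

This step holds for every $N$. Let $M$ range over the matrices whose rows $M_1,\dots,M_N$ all have sum $m$. Define $C(M)$, $W(M)$ and $H_m$ by
$$D^m=\sum_MC(M)\,x^M,\qquad W(M)=\prod_{i=1}^N\binom m{M_i},\qquad H_m=\int x_{11}^m\cdots x_{NN}^mD^{-m},$$
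and put $C=0$ on all other matrices. Part (a) of the Lemma gives
$$\Delta(x_{ii}^m)=\sum_{|\gamma|=m}\binom m\gamma\,x_{i1}^{\gamma_1}\cdots x_{iN}^{\gamma_N}\otimes x_{1i}^{\gamma_1}\cdots x_{Ni}^{\gamma_N}.$$
Multiply these identities for $i=1,\dots,N$. The left tensor factor is then read by rows and the right one by columns. By (R),
$$\Delta(x_{11}^m\cdots x_{NN}^m)=\sum_MW(M)\,x^M\otimes x^{M^\top}.$$
So (1) and (F2) give
$$\sum_MW(M)\Big(\int x^MD^{-m}\Big)x^{M^\top}=H_mD^m.$$
Comparing coefficients by (F1), we obtain
$$\int x^MD^{-m}=H_m\,\frac{C(M^\top)}{W(M)}. \tag{5}$$

### Step 2. The expansion of $D^m$

Now let $N=3$. Assign multiplicities $\alpha_1,\alpha_2,\alpha_3$ to the even terms $aek,\ bfg,\ cdh$ of $D$, and $\beta_1,\beta_2,\beta_3$ to the odd terms $afh,\ bdk,\ ceg$. The corresponding sum of permutation matrices is
$$M(\alpha,\beta)=\begin{pmatrix}\alpha_1+\beta_1&\alpha_2+\beta_2&\alpha_3+\beta_3\\ \alpha_3+\beta_2&\alpha_1+\beta_3&\alpha_2+\beta_1\\ \alpha_2+\beta_3&\alpha_3+\beta_1&\alpha_1+\beta_2\end{pmatrix}.$$
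Put
$$L=\beta_1+\beta_2+2\alpha_2+2\alpha_3+3\beta_3,\qquad E=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3.$$
Thus $L$ is the total length of the permutations used. We claim that
$$D^m=\sum_{|\alpha|+|\beta|=m}\binom m{\alpha,\beta}(-q)^Lq^{-E}\,x^{M(\alpha,\beta)}. \tag{6}$$

We have $D=a\xi_1-q\,b\xi_2+q^2c\,\xi_3$, where
$$\xi_1=ek-q\,hf,\qquad \xi_2=dk-q\,gf,\qquad \xi_3=dh-q\,ge.$$
By (F2) and (F3), part (b) of the Lemma applies to each of these four expressions as written. It gives
$$D^m=\sum_{|\gamma|=m}\binom m\gamma(-q)^{\gamma_2+2\gamma_3}\,a^{\gamma_1}b^{\gamma_2}c^{\gamma_3}\;\xi_3^{\gamma_3}\xi_2^{\gamma_2}\xi_1^{\gamma_1}$$
and, summing over $\alpha_i+\beta_i=\gamma_i$,
$$\begin{aligned}
\xi_3^{\gamma_3}&=\sum\tbinom{\gamma_3}{\alpha_3}(-q)^{\beta_3}\,d^{\alpha_3}g^{\beta_3}\,e^{\beta_3}h^{\alpha_3},\\
\xi_2^{\gamma_2}&=\sum\tbinom{\gamma_2}{\alpha_2}(-q)^{\alpha_2}\,d^{\beta_2}g^{\alpha_2}\,f^{\alpha_2}k^{\beta_2},\\
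\xi_1^{\gamma_1}&=\sum\tbinom{\gamma_1}{\alpha_1}(-q)^{\beta_1}\,e^{\alpha_1}h^{\beta_1}\,f^{\beta_1}k^{\alpha_1}.
\end{aligned}$$

In $\xi_3^{\gamma_3}\xi_2^{\gamma_2}\xi_1^{\gamma_1}$, expand the middle factor first. Its letters $d,g$ commute with $\xi_3$, so we move them to the far left. Its letters $f,k$ commute with $\xi_1$, so we move them to the far right. Expanding the other two factors now produces the words
$$\big(d^{\beta_2}g^{\alpha_2}d^{\alpha_3}g^{\beta_3}\big)\big(e^{\beta_3}h^{\alpha_3}e^{\alpha_1}h^{\beta_1}\big)\big(f^{\beta_1}k^{\alpha_1}f^{\alpha_2}k^{\beta_2}\big).$$
Swapping the two middle powers in each bracket costs $q^{-\alpha_2\alpha_3}q^{-\alpha_3\alpha_1}q^{-\alpha_1\alpha_2}=q^{-E}$. What remains is the last two rows of $x^{M(\alpha,\beta)}$ read by columns, so (R) applies. The multinomials multiply to $\binom m{\alpha,\beta}$, and the powers of $-q$ multiply to $(-q)^L$. This proves (6).

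Exchanging $\alpha_2$ and $\alpha_3$ transposes $M(\alpha,\beta)$ and preserves the coefficient in (6). Hence $C(M^\top)=C(M)$.

For $M$ as in (2), the solutions of $M(\alpha,\beta)=M$ are determined by $j=\beta_3$:
$$\alpha=(n-j,\ l-j,\ r-j),\qquad\beta=(s-n+j,\ t-n+j,\ j). \tag{7}$$
They are nonnegative exactly when $\max(0,n-s,n-t)\le j\le\min(n,l,r)$. Combining (5) and (6) gives
$$\boxed{\ \int x^MD^{-m}=\frac{H_m}{W(M)}\sum_{M(\alpha,\beta)=M}\binom m{\alpha,\beta}(-q)^Lq^{-E}.\ } \tag{8}$$

### Step 3. The constant $H_m$

By (8) and the centrality of $D$,
$$(-q)^mH_m=\int a^mf^mh^mD^{-m}=\int(a^m\,D\,f^mh^m)\,D^{-m-1}.$$
Let $\tau$ be one of the six monomials of $D$. The letter $f$ commutes with $g$ and $h$, and $k\,f^mh^m=p^mf^mh^mk$. So $a^m\tau f^mh^m$ is an ordered monomial $x^M$, multiplied by $p^m$ if $\tau$ contains $k$.

The evident decomposition of this $M$ has a zero among the $\alpha_i$ and a zero among the $\beta_i$. By (7) it is the only decomposition, so the sum in (8) has one term. With $Y=[m+1]$, the contributions are as follows.

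| $\tau$ | coefficient in $D$ | reordering factor | $C(M)/(-q)^m$ | $W(M)$ |
|---|---|---|---|---|
| $afh$ | $-q$ | $1$ | $-q$ | $1$ |
| $aek$ | $1$ | $p^m$ | $Y$ | $Y^2$ |
| $bfg$, $cdh$ | $q^2$ | $1$ | $q^2Y$ | $Y^2$ |
| $bdk$ | $-q$ | $p^m$ | $-qY$ | $Y^3$ |
| $ceg$ | $-q^3$ | $1$ | $-q^3Y$ | $Y^3$ |

Adding them gives
$$H_m=\Big(q^2+\frac{p^m+2q^4}{Y}+\frac{q^2p^m+q^6}{Y^2}\Big)H_{m+1}=\frac{q^2(Y+q^2)(Y+q^2+p^{m+1})}{Y^2}\,H_{m+1}.$$
Here $Y=p^m[m+1]_{q^2}$, $\ Y+q^2=p^m[m+2]_{q^2}$ and $Y+q^2+p^{m+1}=p^{m+1}[m+3]_{q^2}$. So the last fraction equals $[m+2]_{q^2}[m+3]_{q^2}/[m+1]_{q^2}^2$. Since $H_0=1$, telescoping gives
$$H_m=\frac{[2]_{q^2}}{[m+1]_{q^2}^2\,[m+2]_{q^2}}.$$
By (8), $\int c^me^mg^mD^{-m}=(-q)^{3m}H_m$. This proves (3).

### Step 4. Conversion to Lu's notation

The evaluation is now complete. We check that (8) and (4) agree term by term under (7). The range of $j$ in (7) is exactly the set of $j\in\{0,\dots,n\}$ with $F_j\ne0$.

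*Factorials.* The two trinomials in $F_j$ are those of the middle row and the middle column of $M$. Writing out the factorials gives
$$F_j=\frac{\prod_{i,i'}[M_{ii'}]_{q^2}!}{([m]_{q^2}!)^2\,\prod_i[\alpha_i]_{q^2}!\,[\beta_i]_{q^2}!}.$$
This is $\binom m{\alpha,\beta}/W(M)$ with the base $p$ replaced by $q^2$. Let $\|\cdot\|^2$ denote the sum of the squares of the entries. Since $\binom m\gamma_p=q^{\|\gamma\|^2-m^2}\binom m\gamma_{q^2}$, the $j$-th term of (8) equals $H_m(-1)^Lq^XF_j$, where
$$X=L+\big(\|\alpha\|^2+\|\beta\|^2-E\big)-\|M\|^2+2m^2.$$

*Sign and exponent.* Put $T=s^2+t^2+r^2+l^2$. From (2) and (7),
$$\begin{aligned}
L&=m+l+r-(n-j),\\
\|\alpha\|^2+\|\beta\|^2-E&=(n-j)(n-3j)+2j(s+t)+T+2n^2-n(2s+2t+l+r)-rl,\\
\|M\|^2&=3T+n^2-4mn+2(s+t)(l+r).
\end{aligned}$$
The first line gives $(-1)^L=(-1)^{3m}(-1)^{r+l+n}(-1)^j$. Substituting all three lines into $X$ gives
$$X-(3m+A+B_j)=(m+n-s-t-r-l)(2m+n+2s+2t)=0.$$
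So the $j$-th term of (8) is $(-1)^{r+l+n}q^A\cdot(-1)^jq^{B_j}F_j\cdot(-q)^{3m}H_m$, which is the $j$-th term of (4). The theorem is proved. ∎

## 5. Supplement: the constant in every rank

In [1, §3.4], the antidiagonal integral for general $N$ is reduced to a recursive sequence of $N!\times N!$ linear systems. The argument of Step 1, applied to one more element, gives it in closed form. We write $H_m^{(N)}$ and $C_N$ to show the rank.

**Proposition.** *For all $N\ge1$ and $m\geq0$,*
$$H_m^{(N)}=\prod_{i=1}^{N-1}\binom{m+i}{m}_{q^2}^{-1},\qquad\int\prod_{i=1}^Nx_{i,N+1-i}^m\;D^{-m}=(-q)^{mN(N-1)/2}H_m^{(N)}.$$

*Proof.* The case $N=1$ is trivial, so let $N\ge2$. Let $\eta_j$ be the minor obtained by deleting row $j$ and column $1$. We need a few more standard facts [12, 13, 15]. The algebra has no zero divisors, the $\eta_j$ also satisfy (F3), and
$$D=\sum_j(-q)^{j-1}x_{1j}\xi_j=\sum_j(-q)^{j-1}x_{j1}\eta_j,\qquad\Delta\xi_1=\sum_j\xi_j\otimes\eta_j.$$
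For $|\gamma|=|\delta|=m$, put $\nu(\gamma)=\sum_j(j-1)\gamma_j$ and
$$R_{\gamma\delta}=x_{11}^{\gamma_1}\cdots x_{1N}^{\gamma_N}\,\xi_N^{\delta_N}\cdots\xi_1^{\delta_1},\qquad R'_{\gamma\delta}=x_{11}^{\gamma_1}\cdots x_{N1}^{\gamma_N}\,\eta_N^{\delta_N}\cdots\eta_1^{\delta_1}.$$
The Lemma gives
$$D^m=\sum_\gamma\binom m\gamma(-q)^{\nu(\gamma)}R_{\gamma\gamma}=\sum_\gamma\binom m\gamma(-q)^{\nu(\gamma)}R'_{\gamma\gamma}, \tag{9}$$
$$\Delta(x_{11}^m\xi_1^m)=\sum_{\gamma,\delta}\binom m\gamma\binom m\delta R_{\gamma\delta}\otimes R'_{\gamma\delta}.$$
Each $R'_{\gamma\delta}$ is a nonzero combination of monomials $x^M$ in which $M$ has first column $\gamma$ and $i$-th row sum $\gamma_i+m-\delta_i$. So the $R'_{\gamma\delta}$ are linearly independent.

Put $K=\int x_{11}^m\xi_1^mD^{-m}$. Comparing coefficients in (1), as in Step 1, gives $\binom m\gamma\int R_{\gamma\gamma}D^{-m}=(-q)^{\nu(\gamma)}K$. Hence, by the first expansion in (9),
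$$1=\int D^mD^{-m}=K\sum_{|\gamma|=m}q^{2\nu(\gamma)}=K\binom{m+N-1}m_{q^2}.$$
The last equality is the generating function for partitions in an $m\times(N-1)$ box [14, §3.2].

The term $\gamma=(m,0,\dots,0)$ of (9) shows that $C_N((m)\oplus B)=C_{N-1}(B)$ for block diagonal matrices. Applying (5) in rank $N$, and then to $\int D^mD^{-m}=1$ in rank $N-1$, we get
$$K=H_m^{(N)}\sum_B\frac{C_{N-1}(B)\,C_{N-1}(B^\top)}{W(B)}=\frac{H_m^{(N)}}{H_m^{(N-1)}}.$$
This proves the first formula by induction on $N$.

The term $\gamma=(0,\dots,0,m)$ of (9) shows, again by induction, that the antidiagonal monomial has coefficient $(-q)^{mN(N-1)/2}$ in $D^m$. Now (5) gives the second formula. ∎

## References

1. T. Lu, *The Haar state values of monomials and a method to pick orthonormal bases on $\mathcal O(U_q(3))$*, arXiv:2508.15346.
2. T. Lu, *Computing the Haar state on $\mathcal O(SL_q(3))$*, arXiv:2301.12683.
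3. T. Lu, *Computing the Haar state of $\mathcal O(SL_q(3))$ using value preserving (anti)homomorphisms*, arXiv:2401.08614.
4. S. L. Woronowicz, *Twisted $SU(2)$ group. An example of a non-commutative differential calculus*, Publ. RIMS 23 (1987), 117–181.
5. T. Masuda, K. Mimachi, Y. Nakagami, M. Noumi, K. Ueno, *Representations of the quantum group $SU_q(2)$ and the little $q$-Jacobi polynomials*, J. Funct. Anal. 99 (1991), 357–386.
6. Phung Ho Hai, *The integral on quantum super groups of type $A_{r|s}$*, arXiv:math/9812036.
7. N. Reshetikhin, M. Yakimov, *Quantum invariant measures*, Comm. Math. Phys. 224 (2001), 399–426.
8. M. Creutz, *On invariant integration over $SU(N)$*, J. Math. Phys. 19 (1978), 2043–2046.
9. S. Kumar, J. M. Landsberg, *Connections between conjectures of Alon–Tarsi, Hadamard–Howe, and integrals over the special unitary group*, Discrete Math. 338 (2015), 1232–1238.
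10. T. Regge, *Symmetry properties of Clebsch–Gordon's coefficients*, Nuovo Cimento 10 (1958), 544–545.
11. J. D. Louck, *Power of a determinant with two physical applications*, Int. J. Math. Math. Sci. 22 (1999), 745–759.
12. M. Noumi, H. Yamada, K. Mimachi, *Finite dimensional representations of the quantum group $GL_q(n;\mathbb C)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$*, Japan. J. Math. 19 (1993), 31–80.
13. A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
14. G. E. Andrews, *The Theory of Partitions*, Cambridge University Press, 1998.
15. K. A. Brown, K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
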